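\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Winding Number Statistics of an Exactly Solvable\\ Two-Dimensional Disordered Chiral Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The winding number of a periodic chiral system with a disordered unit cell is an integer random variable. Its statistics is known for dense random matrices, which were proposed as universal models of large disordered cells. We determine it for a two-dimensional cell with short-range random hopping in class AIII. The model, a square network of independent, identically distributed two-channel scatterers with open edges, turns out to be exactly solvable. At every size and every disorder strength, the logarithms of the singular values of its transfer matrix form a rescaled Laguerre unitary ensemble. For a cell of side $L$ in the conducting regime, the winding number is asymptotically Gaussian with variance $(\ln L)/2\pi^2+O(1)$, although the mean conductance stays bounded. The random matrix relation between these quantities therefore fails. We also find the limiting conductance distributions, including Tracy--Widom fluctuations in an insulating regime. For the random hopping model in three or more dimensions, we prove that the random matrix relation fails by a power of $L$.
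\end{abstract}

\section{Introduction}\label{sec1}

Particles hopping between the two halves of a bipartite lattice have a chiral symmetry, which singles out the centre of the band and gives rise to three of the ten symmetry classes of disordered fermions \cite{AZ}. In one dimension, gapped chiral systems are classified by a winding number $W$, which counts the zero modes at an end of the sample \cite{GS}. If a disordered unit cell is repeated periodically, $W$ depends on the realization of the disorder, and one may ask for its distribution.

Braun, Hahn, Waltner, Gat and Guhr \cite{BHWGG} suggested that this distribution becomes universal for large cells and can then be obtained from random matrices. They solved a model built from two $N\times N$ Ginibre matrices, found a variance of order $\sqrt N$, and conjectured that the unfolded two-point function of the winding number density is universal. Later work treated ratios of determinants \cite{HKGG1}, the Gaussian limit and all correlation functions \cite{HKGG2}, the symplectic class \cite{THGGK}, the mean for non-Gaussian invariant ensembles \cite{YK} and two-parameter fields \cite{SKWGG}. The closely related eigenvalue counts of matrices with independent entries are also well understood by now \cite{CEK}. In all these models every orbital of the cell is coupled to every other one.

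The unit cell of a disordered solid has a spatial structure, and the hopping within it is local. Whether the random matrix predictions survive this is the question behind the whole programme. There is reason for doubt. According to the renormalization group analysis of Gade and Wegner \cite{Gade}, the conductance of a two-dimensional chiral system is not renormalized in perturbation theory, while a second coupling grows with the logarithm of the system size. At strong disorder the same physics is described by random dimer models \cite{MDH}. A zero-dimensional random matrix has no such running coupling. We are not aware of a two-dimensional cell with fixed local disorder for which the law of $W$ has been derived.

Our solution has precursors in other settings. Directed networks of unitary scatterers were introduced for waves in random media and for layered quantum Hall systems \cite{SKR}, and networks with gain and loss are known to represent the chiral classes \cite{BC}. Johansson found the Laguerre ensemble in last passage percolation, a classical problem without interference \cite{Joh}; see \cite{BP} for the inhomogeneous version. Singular values of products of truncated Haar unitaries, which are not local, are determinantal \cite{KKS}. Radial parts of Brownian motions on triangular groups can be analysed by exponential tilting \cite{BJ}, an idea we borrow. A solvable dimer model with positive random weights was found in \cite{DVP}. We have not found Theorem~\ref{th1} below in the literature.

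We pursue three aims. The first is an exact solution of a two-dimensional disordered chiral lattice. The second is to deduce the statistics of its winding number and conductance and to compare them with the random matrix predictions. The third is to test these predictions in higher dimensions.

Section~\ref{sec2} defines the observables and the model. The results are stated in Sec.~\ref{sec3} and proved in Sec.~\ref{sec4}. Section~\ref{sec5} contains the conclusions.

\section{Posing the Problem}\label{sec2}

A Bloch Hamiltonian in the chiral unitary class AIII has the form
\begin{equation}
H(p)=\begin{bmatrix}0&K(e^{ip})\\ K(e^{ip})^\dagger&0\end{bmatrix},
\end{equation}
where, for hopping of finite range, $K(z)$ is a square matrix of Laurent polynomials. The winding number density and the winding number are
\begin{equation}
w(p)=\frac{d}{dp}\ln\det K(e^{ip}),\qquad W=\frac1{2\pi i}\int_0^{2\pi}w(p)\,dp .
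\end{equation}
Angular brackets denote the disorder average, and
\[
C_2(p,q)=\av{w(p)w(q)}-\av{w(p)}\av{w(q)}
\]
is the connected two-point function.

Let $W_s$ be the winding number of $\det K(z)$ along the circle $|z|=e^s$. By Jensen's formula,
\begin{equation}\label{jensen}
R(s)=\frac1{2\pi}\int_0^{2\pi}\ln|\det K(e^{s+ip})|\,dp\quad\text{is convex, with slope } W_s .
\end{equation}
To compare different models we need an intrinsic measure of their size. The matrix dimension is unsuitable, since inert orbitals can be added at will. We use
\begin{equation}
g=\frac{d}{ds}\av{W_s}\Big|_{s=0},
\end{equation}
the mean number of zeros of $\det K$ per unit of $\ln|z|$ at the Brillouin zone. It plays the role of a dimensionless conductance, see Sec.~\ref{sec33}.

The ensemble of \cite{BHWGG} is equivalent to $K(z)=K_1+zK_2$ with independent complex $N\times N$ Ginibre matrices; the winding number used there is $2W-N$. Here $g=N/2$, and the results of \cite{BHWGG} read
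\begin{equation}\label{rmt}
\Var W\simeq\sqrt{\frac{g}{2\pi}},\qquad C_2(p,q)=O(1)\quad\text{for fixed }p\ne q,
\end{equation}
as $N\to\infty$. We refer to \eqref{rmt} as the random matrix law.

We now define the lattice model. A \emph{gate of parameter} $a>0$ is a random matrix
\begin{equation}\label{gate}
S=\begin{bmatrix}t&r\\ r'&t'\end{bmatrix}\in\mathrm U(2)\qquad\text{with law}\qquad a\,|t|^{2(a-1)}\,dS,
\end{equation}
where $dS$ is the normalized Haar measure. Thus $a=1$ is the circular unitary ensemble, and large $a$ means weak scattering. Place independent gates $S_{ij}$ at the nodes of a rectangle with rows $i=1,\dots,n$ and columns $j=1,\dots,m$. Let $\psi_{ij}$ and $\phi_{ij}$ be the amplitudes on the links leaving the node $(i,j)$ to the right and upwards. Consider the equations
\begin{equation}\label{net}
\begin{aligned}
\psi_{ij}-e^{h}\,(t_{ij}\psi_{i,j-1}+r_{ij}\phi_{i-1,j})&=0,\\
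\phi_{ij}-(r'_{ij}\psi_{i,j-1}+t'_{ij}\phi_{i-1,j})&=0,
\end{aligned}
\qquad \phi_{0j}=0 ,
\end{equation}
with a real dimerization parameter $h$. Their left-hand sides are the rows of $K$. Every link then carries one orbital of each sublattice, and $H$ is a Hermitian tight-binding Hamiltonian with bounded short-range hopping and open lateral edges.

Equations~\eqref{net} determine the amplitudes on the right side from those on the left,
\begin{equation}
\psi_{\cdot\, m}=M\psi_{\cdot\, 0},\qquad M=e^{mh}\,T ,
\end{equation}
where the $n\times n$ matrix $T$ does not depend on $h$. We write $e^{-x_k}$ for the eigenvalues of $T^\dagger T$. The singular values of $M$ are then $e^{y_k}$, with $y_k=mh-x_k/2$.

To obtain a periodic system, consecutive patches must be joined. We treat two closures.
\begin{itemize}
\item \emph{Mirror closure.} The patch is followed by its mirror image, with reversed order of columns, vertical links pointing down and gates $S_{ij}^\dagger$. Its transfer matrix is $M^\dagger$.
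\item \emph{Contact closure.} The patch is joined to the next cell by the ensemble of \cite{BHWGG}, through the equations $K_1\psi_{\cdot\,0}+zK_2\psi_{\cdot\, m}=0$. The Ginibre matrices $K_1,K_2$ are independent of the gates.
\end{itemize}
Equations~\eqref{net} are triangular with unit diagonal in the interior amplitudes. Eliminating these gives, respectively,
\begin{equation}\label{closures}
\det K(z)=\det(1-zM^\dagger M),\qquad \det K(z)=\det(K_1+zK_2M).
\end{equation}

The first cell is strictly local but has a reflection symmetry. The second has no spatial symmetry and reduces to the model of \cite{BHWGG} for $h=0$, $a\to\infty$. It can be made local as well. Indeed, $W$ depends only on the row space of $(K_1,K_2)$, which is distributed like that of $n$ rows of a Haar unitary of size $2n$. Such a unitary is a planar mesh of independent, though not identically distributed, two-channel scatterers \cite{Russell}.

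\section{Concepts and Results}\label{sec3}

Section~\ref{sec31} gives the exact solution. Its consequences for the winding number and the conductance follow in Secs.~\ref{sec32} and \ref{sec33}. Higher dimensions are treated in Sec.~\ref{sec34}.

\subsection{Exact Distribution of the Singular Values}\label{sec31}

The solution holds for an inhomogeneous family of networks, and the proof makes use of this freedom.

\begin{theorem}\label{th1}
Let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m>0$, and let $S_{ij}$ have parameter $\alpha_i+\beta_j$. Let $Z$ be an $n\times m$ matrix of independent centred circular complex Gaussians with $\av{|Z_{ij}|^2}=1/(\alpha_i+\beta_j)$. Then the spectrum of $-\ln(T^\dagger T)$ has the same law as the spectrum of $ZZ^\dagger$.

In particular, if $n=m=L$ and all gates have parameter $a$, the numbers $\xi_k=ax_k$ have the joint density of the Laguerre unitary ensemble,
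\begin{equation}\label{lue}
\mathrm{const}\cdot\prod_{k<l}(\xi_k-\xi_l)^2\prod_{k=1}^L e^{-\xi_k},\qquad \xi_k>0 .
\end{equation}
\end{theorem}

No limit is involved, and the interference between all paths through the network is included. As a check, take $L=2$ and put $\theta=\av{|t|^2}=a/(a+1)$. Summing over paths gives $\av{\tr T^\dagger T}=2\theta^2+2\theta(1-\theta)^2$. The density \eqref{lue} gives $\int_0^\infty e^{-\xi/a}(2-2\xi+\xi^2)e^{-\xi}d\xi=2\theta-2\theta^2+2\theta^3$, which is the same.

\subsection{Winding Number Distribution and Two-Point Function}\label{sec32}

From now on $n=m=L$ and all gates have parameter $a$, so that
\begin{equation}\label{yk}
y_k=Lh-\frac{\xi_k}{2a}.
\end{equation}
For the mirror closure, \eqref{closures} shows that $W$ equals
\begin{equation}
Q=\#\{k:y_k>0\}=\#\{k:\xi_k<2ahL\}.
\end{equation}
This is also the topological index defined by the reflection matrix of a single patch between leads \cite{Fulga}. For $h>0$, Theorem~\ref{th1} and Andr\'eief's identity give its complete distribution at every finite size,
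\begin{equation}\label{genfun}
\av{\zeta^{Q}}=\det\Big[\delta_{kl}+(\zeta-1)\int_0^{2ahL}\mathcal L_k(\xi)\mathcal L_l(\xi)e^{-\xi}\,d\xi\Big]_{k,l=0}^{L-1},
\end{equation}
where $\mathcal L_k$ are the Laguerre polynomials.

For the asymptotics we need the Marchenko--Pastur law and a rescaled version of its density,
\begin{equation}
\rho(u)=\frac1{2\pi}\sqrt{\frac{4-u}{u}},\qquad F(u)=\int_0^u\rho,\qquad
\gamma=2a\,\rho(2ah)=\frac a\pi\sqrt{\frac2{ah}-1}.
\end{equation}

\begin{theorem}\label{th2}
Fix $a>0$ and $0<h<2/a$, and let $L\to\infty$. For both closures,
\begin{equation}\label{main}
\av W=L\,F(2ah)+O(1),\qquad \Var W=\frac{\ln L}{2\pi^2}+O(1),
\end{equation}
and $(W-\av W)/\sqrt{\Var W}$ converges in law to a standard Gaussian. At the same time $g\to\gamma/2$ for the mirror closure and $g\to\gamma$ for the contact closure. For the mirror closure and fixed $p,q\in(0,2\pi)$,
\begin{equation}\label{c2}
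C_2(p,q)=-\frac{\ln L}{2\pi^2}+O(1).
\end{equation}
\end{theorem}

The Gaussian shape found for random matrices survives, but the random matrix law \eqref{rmt} does not. The variance diverges while $g$ converges, so it is not bounded by any locally bounded function of $g$. This happens at every limiting value of $g$, however large. The two-point function \eqref{c2} has a diverging plateau in place of a decaying tail.

The coefficient $1/2\pi^2$ is independent of the disorder strength, the dimerization and the closure. A logarithm growing at fixed conductance is what Gade's running coupling suggests. We offer this as an interpretation only, and the proofs use no field theory.

\subsection{Conductance Distribution}\label{sec33}

Attach ideal leads to both ends of the patch. At zero energy the two sublattices have the transfer matrices $M$ and $(M^\dagger)^{-1}$. The Landauer conductance in units of the conductance quantum is therefore \cite{BMSA,Fulga}
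\begin{equation}
G=\sum_{k=1}^L\sech^2y_k .
\end{equation}
For the contact closure we shall see that $g=\av G/2$ exactly.

\begin{theorem}\label{th3}
Fix $a>0$ and let $L\to\infty$.
\begin{enumerate}
\item[(i)] If $0<h<2/a$, then $G$ converges in law to $\sum_{y\in\mathcal S}\sech^2y$, where $\mathcal S$ is the sine process of density $\gamma$. Moreover $\av G\to2\gamma$.
\item[(ii)] If $h>2/a$, then
\[
\frac{a\,\big[\ln G+2L(h-2/a)\big]}{2^{4/3}L^{1/3}}
\]
converges in law to the unitary Tracy--Widom distribution.
\end{enumerate}
\end{theorem}

Part (i) is a continuous line of scale-invariant conductance distributions. Part (ii) proves, for this model, the Tracy--Widom law that was found numerically for two-dimensional insulators \cite{SOP}.

Theorems~\ref{th2} and \ref{th3} concern zero energy and open lateral edges. They are not statements about the spectrum of the infinite lattice, and the edges matter. With periodic lateral boundaries $T$ would be unitary, and the interval $0<h<2/a$ would collapse to the point $h=0$.

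\subsection{Universality Aspects in Higher Dimensions}\label{sec34}

In three or more dimensions, no solvability is needed to see that \eqref{rmt} fails. Take the torus $(\mathbb Z/L\mathbb Z)^d$ with even $L\ge4$ as the unit cell, repeated in the first direction. For an odd site $x$ and a neighbouring even site $y$, put
\begin{equation}\label{cubic}
K(x,y)=\theta_{xy}\,\exp\big(\eta_{xy}+h\,(x-y)_1\big),
\end{equation}
where $(x-y)_1\in\{0,\pm1\}$ is the displacement along the first axis. Bonds crossing the cell boundary carry an extra factor $z^{\pm1}$, with the sign of that displacement.

All $\theta_{xy}$ and $\eta_{xy}$ are independent. The phases $\theta_{xy}$ have an arbitrary common law, so real hopping and random fluxes are both included. The $\eta_{xy}$ have a density $\varrho$ supported in $[-b,b]$ with $\sqrt\varrho\in H^1(\mathbb R)$. Its Fisher information is $I=4\int|(\sqrt\varrho)'|^2$. Should $\det K$ vanish on the unit circle, we count these zeros as lying inside.

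\begin{theorem}\label{th4}
For the model \eqref{cubic}, all $L$ and all $h$,
\begin{equation}\label{cr}
\Var W\ge\frac{g^2}{I\,L^{d-2}} .
\end{equation}
Let $h_0=4b+2\ln 2d$, and let a bar denote the average over $h\in[-h_0,h_0]$. Then
\begin{equation}\label{avg}
\overline{\Var W}\ge\frac{L^{d-2}}{16h_0^2I},\qquad\text{whereas}\qquad \overline{\sqrt g}\le\frac{L^{(d-2)/2}}{\sqrt{2h_0}} .
\end{equation}
Hence, for $d\ge3$, no bound $\Var W\le C(1+\sqrt g)$ holds uniformly in $L$ and $h\in[-h_0,h_0]$.
\end{theorem}

Wherever Ohm's law $g\asymp L^{d-2}$ holds, \eqref{cr} shows that the variance is at least of order $g$. The mechanism is that a small change of $h$ is statistically indistinguishable from a typical fluctuation of the disorder. Arguments of this kind go back to \cite{CCFS}.

\section{Derivations}\label{sec4}

Theorem~\ref{th1} is proved in two steps. In Sec.~\ref{sec41} we find row-dependent parameters for which the network has a hidden unitary invariance. In Sec.~\ref{sec42} we pass to arbitrary parameters by a change of measure. Sections~\ref{sec43} and \ref{sec44} prove Theorems~\ref{th2} and \ref{th3}, and Sec.~\ref{sec45} proves Theorem~\ref{th4}.

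\subsection{An Isotropic Reference Network}\label{sec41}

Consider one column with gates $S_1,\dots,S_n$, numbered from the bottom, at $h=0$. It maps the horizontal input $\psi\in\mathbb C^n$ to the horizontal output $B\psi$. By \eqref{net}, $B$ is lower triangular with $B_{ii}=t_i$. The amplitude leaving the top is
\[
v^\dagger\psi=\sum_{l=1}^n\Big(r'_l\prod_{k>l}t'_k\Big)\psi_l .
\]
The gates are unitary and nothing enters from below, so
\begin{equation}\label{BB}
B^\dagger B=1-vv^\dagger .
\end{equation}

\begin{lemma}\label{lem1}
If $S_i$ has parameter $a_i=\beta+i-1$ with $\beta>0$, then $v$ has a density proportional to $(1-|v|^2)^{\beta-1}$ on the unit ball of $\mathbb C^n$.
\end{lemma}

\begin{proof}
Under the Haar measure, $r'$ is uniform on the unit disc and $|t|^2=|t'|^2=1-|r'|^2$. Hence $r'_l$ has the density $(a_l/\pi)(1-|r'_l|^2)^{a_l-1}$. Put
\[
q_l=\prod_{k>l}|t_k|^2=1-\sum_{k>l}|v_k|^2,\qquad l=0,\dots,n .
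\]
Given the gates above $l$, the number $\bar v_l$ is $r'_l$ times a constant of modulus $\sqrt{q_l}$. The conditional density of $v_l$ is therefore
\[
\frac{a_l}{\pi q_l}\Big(\frac{q_{l-1}}{q_l}\Big)^{a_l-1},
\]
which involves only $v_l,\dots,v_n$. The joint density is the product of these expressions. For $1\le l\le n-1$, the exponent of $q_l$ in the product is $a_{l+1}-1-a_l=0$. Since $q_n=1$, only $q_0^{\beta-1}$ remains.
\end{proof}

Call a random Hermitian matrix \emph{invariant} if its law is unchanged by unitary conjugation. Let $P_0$ be the law of the network in which $S_{ij}$ has parameter $i-1+\beta_j$. By \eqref{BB} and Lemma~\ref{lem1}, the column matrices $B_j$ are independent under $P_0$, and each $B_j^\dagger B_j$ is invariant.

We claim that $T^\dagger T$ is invariant under $P_0$, where $T=B_m\cdots B_1$. By induction on $m$, the matrix $X=(B_m\cdots B_2)^\dagger(B_m\cdots B_2)$ is invariant, and it is independent of $B_1$. Use the polar decomposition $B_1=V|B_1|$. Conditionally on $B_1$, the matrix $V^\dagger XV$ has the law of $X$. Thus $T^\dagger T=B_1^\dagger XB_1$ has the law of $|B_1|X|B_1|$. This matrix is invariant, because $|B_1|$ and $X$ are independent and invariant.

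\subsection{Change of Measure and Identification of the Law}\label{sec42}

We use two classical group integrals. Write $\Delta(x)=\prod_{k<l}(x_l-x_k)$ and $\kappa_n=\prod_{j=1}^{n-1}j!$. We identify vectors with diagonal matrices. The formula of Harish-Chandra, Itzykson and Zuber \cite{HC} reads
\begin{equation}\label{hciz}
J(\alpha,x):=\int_{\mathrm U(n)}e^{-\tr\alpha UxU^\dagger}\,dU=\kappa_n\,\frac{\det[e^{-\alpha_ix_k}]}{\Delta(\alpha)\,\Delta(-x)} .
\end{equation}
For a positive definite $X$, let $D_i(X)$ be the principal minor with indices $i,\dots,n$. Put $D_{n+1}=1$ and $c_i=D_i/D_{i+1}$. The formula of Gelfand and Naimark \cite{GN} reads
\begin{equation}\label{gn}
\int_{\mathrm U(n)}\prod_{i=1}^n c_i(Ue^{-x}U^\dagger)^{\alpha_i-(i-1)}\,dU=\kappa_n\,\frac{\det[e^{-\alpha_ix_k}]}{\Delta(\alpha)\,\Delta(e^{-x})} .
\end{equation}
The right-hand side of \eqref{gn} equals $J(\alpha,x)\,\Theta(x)$, where
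\[
\Theta(x)=\prod_{k<l}\frac{x_k-x_l}{e^{-x_l}-e^{-x_k}}
\]
is positive, continuous and independent of $\alpha$. In this form the identity extends by continuity to coinciding $x_k$ or $\alpha_i$.

Fix $\beta_1,\dots,\beta_m$, and let $P_\alpha$ be the law of the network with parameters $\alpha_i+\beta_j$. The matrix $T$ is lower triangular with $T_{ii}=\prod_jt_{ij}$. Its columns $i,\dots,n$ are supported in the rows $i,\dots,n$, so
\[
D_i(T^\dagger T)=\prod_{k\ge i}|T_{kk}|^2,\qquad c_i(T^\dagger T)=\prod_j|t_{ij}|^2 .
\]
By \eqref{gate}, the likelihood ratio is therefore a function of $T^\dagger T$ alone:
\begin{equation}
\frac{dP_\alpha}{dP_0}=\prod_{i,j}\frac{\alpha_i+\beta_j}{i-1+\beta_j}\ \prod_{i=1}^n c_i(T^\dagger T)^{\alpha_i-(i-1)} .
\end{equation}
Under $P_0$, and given its spectrum, $T^\dagger T$ is distributed as $Ue^{-x}U^\dagger$ with Haar distributed $U$. We average the likelihood ratio over $U$ using \eqref{gn}. The law of the ordered vector $x$ under $P_\alpha$ is then
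\begin{equation}\label{form}
\prod_{i,j}(\alpha_i+\beta_j)\ J(\alpha,x)\,\nu(dx),
\end{equation}
where the measure $\nu(dx)=\Theta(x)P_0(dx)/\prod_{i,j}(i-1+\beta_j)$ does not depend on $\alpha$.

The Gaussian matrix $Z$ has the density
\[
\prod_{i,j}(\alpha_i+\beta_j)\ e^{-\tr\alpha ZZ^\dagger}\ \pi^{-nm}e^{-\tr Z\beta Z^\dagger}.
\]
The measure $\pi^{-nm}e^{-\tr Z\beta Z^\dagger}dZ$ is invariant under $Z\mapsto UZ$. Averaging over $U$ shows that the law of the ordered spectrum of $ZZ^\dagger$ also has the form \eqref{form}, with some measure $\nu'$ that does not depend on $\alpha$.

Both laws have total mass one. Consequently
\begin{equation}\label{laplace}
\int J(\alpha,x)\,\nu(dx)=\prod_{i,j}\frac1{\alpha_i+\beta_j}=\int J(\alpha,x)\,\nu'(dx)\qquad\text{for all }\alpha\in(0,\infty)^n .
\end{equation}
Let $\hat\nu$ and $\hat\nu'$ be the images of $\nu\otimes dU$ and $\nu'\otimes dU$ under $(x,U)\mapsto UxU^\dagger$. Their Laplace transforms at a positive definite matrix with spectrum $\alpha$ are the two integrals in \eqref{laplace}. These transforms are thus finite and equal on an open set of Hermitian matrices. It follows that $\hat\nu=\hat\nu'$, and hence $\nu=\nu'$.

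This proves the first statement of Theorem~\ref{th1}. For the second, take $\alpha_i=\beta_j=a/2$ and use the eigenvalue density of a square complex Wishart matrix. \qed

\subsection{The Mirror Closure and the Conductance}\label{sec43}

We quote four facts about the ensemble \eqref{lue}.
\begin{enumerate}
\item[(L1)] It is determinantal, and its kernel $\mathcal K$ is that of an orthogonal projection \cite{Forrester}.
\item[(L2)] Uniformly for $\xi/L$ in compact subsets of $(0,4)$, we have $\mathcal K(\xi,\xi)=\rho(\xi/L)+o(1)$. For $u\in(0,4)$, the points $\xi_k-uL$ converge locally in law to the sine process of density $\rho(u)$ \cite{Forrester,Vanlessen}.
\item[(L3)] For $u\in(0,4)$ and $\mathcal N=\#\{k:\xi_k<uL\}$,
\[
\ln\av{e^{s\mathcal N}}=sLF(u)+\frac{s^2}{4\pi^2}\ln L+O(1),
\]
uniformly for $s$ in a complex neighbourhood of $0$. This is the case of one jump singularity in \cite{CG}.
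\item[(L4)] $(\max_k\xi_k-4L)/(2^{4/3}L^{1/3})$ converges in law to the unitary Tracy--Widom distribution \cite{Joh}.
\end{enumerate}

Let $0<h<2/a$ and $u=2ah$, so that $Q=\mathcal N$. Cauchy's estimates applied to (L3) give the mean and the variance in \eqref{main} for $Q$. Replacing $s$ by $s/\sqrt{\Var Q}$ in (L3) gives the Gaussian limit.

By \eqref{yk} and (L2), the density of the $y_k$ tends to $\gamma$ uniformly on bounded sets. It is bounded on $|y|\le\varepsilon L$ for some $\varepsilon>0$. There are only $L$ points in total. Hence, for every function with $|f(y)|\le Ce^{-|y|}$,
\begin{equation}\label{first}
\Big\langle\sum_k|f(y_k)|\Big\rangle=O(1).
\end{equation}
Now express $\mathcal K$ in the variable $y$. For bounded $\varphi$, (L1) gives
\[
\Cov\Big(\sum_k\varphi(y_k),\sum_kf(y_k)\Big)=\int f(y)\Big[\varphi(y)\mathcal K(y,y)-\int\varphi(y')|\mathcal K(y',y)|^2dy'\Big]dy ,
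\]
where the covariance is understood bilinearly. Since $\int|\mathcal K(y',y)|^2dy'=\mathcal K(y,y)$, we obtain
\begin{equation}\label{cov}
\Big|\Cov\Big(\sum_k\varphi(y_k),\sum_kf(y_k)\Big)\Big|\le2\|\varphi\|_\infty\Big\langle\sum_k|f(y_k)|\Big\rangle=O(1).
\end{equation}
In particular, $\sum_kf(y_k)$ has a bounded second moment and a bounded covariance with $Q$.

For the mirror closure, $\det K(z)=\prod_k(1-ze^{2y_k})$. Thus $W_s=\#\{k:y_k>-s/2\}$, which gives $W=Q$ and $g\to\gamma/2$. Furthermore,
\[
w(p)=i\sum_k\frac1{1-e^{-ip-2y_k}}=iQ+i\sum_kf_p(y_k),\qquad |f_p(y)|\le\frac{e^{-2|y|}}{|\sin(p/2)|}.
\]
Here we used $|1-re^{ip}|\ge|\sin(p/2)|$ for $r\ge0$. By \eqref{cov}, $C_2(p,q)=-\Var Q+O(1)$. This proves Theorem~\ref{th2} for the mirror closure.

We turn to Theorem~\ref{th3}. The density bounds above show that the points with $|y_k|>A$ contribute at most $Ce^{-A}+o(1)$ to $\av G$. Part (i) now follows from (L2) and $\int\sech^2y\,dy=2$.

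For (ii), let $y_*=Lh-\max_k\xi_k/2a$ be the smallest $y_k$. By (L4) it is positive with probability tending to one. In that case $e^{-2y_*}\le G\le4Le^{-2y_*}$, and so
\[
\ln G=-2Lh+\frac1a\max_k\xi_k+O(\ln L).
\]
The claim follows from (L4). \qed

\subsection{The Contact Closure}\label{sec44}

The next lemma shows that the Ginibre contact changes the index only by an amount controlled by the channels with $y_k$ near zero.

\begin{lemma}\label{lem2}
Let $M$ be a fixed $n\times n$ matrix with singular values $e^{y_k}$, and let $K(z)=K_1+zK_2M$. Put
\[
\Lambda(s)=\frac12\sum_k\ln\big(1+e^{2(y_k+s)}\big),\qquad \Sigma=\sum_k\sech y_k .
\]
Then $\av{W_s}=\Lambda'(s)$ and $\Var W\le C(1+\Sigma)^2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By the unitary invariance of $K_1$ and $K_2$, we may take $M$ diagonal and positive. The columns of $K(z)$ are then independent, and the entries of column $k$ have variance $1+|z|^2e^{2y_k}$. Normalizing the columns gives a matrix $\hat K(z)$ that is a Ginibre matrix for every $z$. The function \eqref{jensen} becomes
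\[
R(s)=\Lambda(s)+X(s),\qquad X(s)=\frac1{2\pi}\int_0^{2\pi}\ln|\det\hat K(e^{s+ip})|\,dp ,
\]
and $\av{X(s)}$ does not depend on $s$. The one-sided slopes of $R$ lie in $[0,n]$, so both have expectation $\Lambda'(s)$. Hence there is almost surely no zero on $|z|=e^s$, and $\av{W_s}=\Lambda'(s)$.

Convexity gives $R(0)-R(-1)\le W\le R(1)-R(0)$. On $[-1,1]$ we have $\Lambda''(s)=\frac12\sum_k\sech^2(y_k+s)\le C\Sigma$. Therefore
\begin{equation}\label{sandwich}
|W-\Lambda'(0)|\le C\Sigma+\max_\pm|X(\pm1)-X(0)| .
\end{equation}

Take $z=e^{ip}$ and $z'=e^{\pm1+ip}$. Gaussian regression, column by column, gives
\[
\hat K(z')=\hat K(z)\lambda+D\mu .
\]
Here $D$ is a Ginibre matrix independent of $\hat K(z)$, and $\lambda,\mu$ are diagonal with $|\lambda_k|^2+|\mu_k|^2=1$. Explicitly,
\[
|\mu_k|^2=\frac{e^{2y_k}|z-z'|^2}{(1+|z|^2e^{2y_k})(1+|z'|^2e^{2y_k})}\le9\sech^2y_k .
\]
For a set $E$ of columns, let $\hat K^E$ be $\hat K(z)$ with these columns replaced by those of $D$. Multilinearity of the determinant yields
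\[
\Big|\frac{\det\hat K(z')}{\det\hat K(z)}\Big|\le\sum_E\Big|\frac{\det\hat K^E}{\det\hat K(z)}\Big|\prod_{k\in E}|\mu_k| .
\]
Project onto the orthogonal complement of the columns outside $E$. This shows that each ratio on the right is distributed as the ratio of two independent Ginibre determinants of size $|E|$. The squared modulus of such a determinant is a product of independent Gamma variables of shapes $1,\dots,|E|$. Thus
\[
\Big\langle\Big|\frac{\det\hat K^E}{\det\hat K(z)}\Big|\Big\rangle=\prod_{j=1}^{|E|}\frac{\Gamma(j+\frac12)\Gamma(j-\frac12)}{\Gamma(j)^2}\le\Big(\frac\pi2\Big)^{|E|}.
\]

Put $\delta=\ln|\det\hat K(z')/\det\hat K(z)|$. Summing over $E$ gives
\[
\av{e^\delta}\le\prod_k\Big(1+\frac\pi2|\mu_k|\Big)\le e^{5\Sigma}.
\]
Exchanging $z$ and $z'$ gives the same bound for $\av{e^{-\delta}}$. Hence $|\delta|$ exceeds $5\Sigma+\tau$ with probability at most $2e^{-\tau}$, and $\av{\delta^2}\le C(1+\Sigma)^2$. Finally, $X(\pm1)-X(0)$ is the average of $\delta$ over $p$, so it obeys the same bound. Inserting this in \eqref{sandwich} completes the proof.
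\end{proof}

We apply the lemma conditionally on the gates. The conditional mean of $W$ is
\[
\Lambda'(0)=\sum_k\frac1{1+e^{-2y_k}}=Q+\sum_kf(y_k),\qquad |f(y)|\le e^{-2|y|}.
\]
By \eqref{first} and \eqref{cov}, it has mean $\av Q+O(1)$ and variance $\Var Q+O(1)$. The same estimates give $\av{(1+\Sigma)^2}=O(1)$, so the expected conditional variance of $W$ is bounded. This proves \eqref{main}.

It also shows that $\av{(W-Q)^2}=O(1)$, so $W$ inherits the Gaussian limit from $Q$. Lastly, $g=\av{\Lambda''(0)}=\av G/2\to\gamma$. This completes the proof of Theorem~\ref{th2}. \qed

\subsection{The Variance Bound on the Hypercubic Lattice}\label{sec45}

We write $K_h$, $W(h)$ and $g(h)$ to display the parameter. In the expansion of the determinant, a term proportional to $z^k$ has total displacement $kL$ along the first axis. Hence
\[
\det K_h(z)=\det K_0(e^{hL}z),\qquad g(h)=\frac1L\frac{d}{dh}\av{W(h)} .
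\]

Let $\epsilon_{xy}=(x-y)_1$, which is nonzero on exactly $L^d$ bonds. Then $W(h)=\Psi(\eta+h\epsilon,\theta)$ for a bounded measurable function $\Psi$ that does not depend on $h$. Thus $h$ enters $\av{W(h)}$ only through a translation of the product density $\prod\varrho(\eta_{xy})$.

Since $\sqrt\varrho\in H^1$, this translation is continuously differentiable in $L^1$, and
\[
L\,g(h)=\av{W(h)\,\sigma},\qquad \sigma=-\sum_{xy}\epsilon_{xy}\frac{\varrho'}{\varrho}(\eta_{xy}).
\]
The variable $\sigma$ has mean zero and variance $IL^d$. The Cauchy--Schwarz inequality gives $L^2g^2\le IL^d\Var W$. This is the Cram\'er--Rao bound, and it proves \eqref{cr}.

Next, $\det K_0(z)$ contains only the powers $z^k$ with $|k|\le L^{d-1}/2$. Each extreme power arises from a single term, in which all $L^d/2$ even sites hop in the same direction. The two extreme coefficients therefore have modulus at least $e^{-bL^d/2}$.

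Let $R$ be the function \eqref{jensen} for $K_0$. Jensen's formula and the bound $\|K_0(e^{ip})\|\le2de^b$ give
\[
R(\pm h_0L)\ge(h_0-b)\frac{L^d}2,\qquad R(0)\le(b+\ln2d)\frac{L^d}2 .
\]
By the choice of $h_0$, it follows that $R(\pm h_0L)-R(0)\ge h_0L^d/4$. Convexity then yields $\pm W(\pm h_0)\ge L^{d-1}/4$ for every realization. Together with $|W|\le L^{d-1}/2$, this gives
\[
\frac{L^{d-2}}2\le\int_{-h_0}^{h_0}g(h)\,dh\le L^{d-2}.
\]
Averaging \eqref{cr} over $h$ and using $\overline{g^2}\ge\bar g^{\,2}$ and $\overline{\sqrt g}\le\sqrt{\bar g}$ proves \eqref{avg}. \qed

\section{Conclusions}\label{sec5}

We solved a two-dimensional chiral lattice model with independent, identically distributed local disorder. The solution rests on two observations. For special row-dependent parameters the network is unitarily invariant. The homogeneous network differs from this one by an exponential weight that the Gelfand--Naimark integral evaluates. The outcome is the Laguerre ensemble, at every size and every disorder strength.

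This settles, in the negative, whether dense random matrices always reproduce the winding number statistics of large disordered unit cells. In our two-dimensional cell the distribution is Gaussian, but its variance grows like $(\ln L)/2\pi^2$ at bounded conductance. On the hypercubic lattice in $d\ge3$, the variance averaged over the dimerization is at least of order $L^{d-2}$, the square of the random matrix prediction.

Two limitations should be kept in mind. The two-dimensional results are proved for the gate distribution \eqref{gate} with open edges, and their extension to other disorder distributions or to the classes BDI and CII remains open. For $d\ge3$ we have only a lower bound, with neither a matching upper bound nor a limit law.

\end{document}
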